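\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ti}{\tilde}
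\newcommand{\on}{\operatorname}
\newcommand{\eps}{\epsilon}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Projectivity for scaled gauged maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compactify the moduli of scaled gauged maps for every action of a reductive group on a projective-over-affine scheme and every projective family of nodal curves, without assuming that stable equals semistable, and we construct projective moduli spaces. In particular the stacks shown to be proper by Gonz\'alez--Solis--Woodward have projective coarse moduli spaces, and they extend over the moduli of stable curves. The proof uses stable maps tangent to a vector field, a toric modification of the stack of Gieseker bundles, and a git construction in the style of Schmitt.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

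A gauged map from a curve $C$ to a scheme $X$ with an action of a complex reductive group $G$ is a morphism to the quotient stack $X/G$, that is, a principal bundle with a section of the associated bundle:
$$ P \to C, \qquad u: C \to P(X). $$
Given an ample linearization $\ti X \to X$, Mundet \cite{mundet} defined semistability for such maps, and Schmitt \cite{schmitt:univ,schmitt:git} constructed their moduli spaces. Gaio--Salamon \cite{gs} found that as the linearization grows, these maps degenerate to maps into the git quotient $X^{\sst}/G$ with bubbles attached. The bubbles are the affine gauged maps studied by Ziltener \cite{zilt}. Woodward \cite{qk} organized this degeneration into a stack of {\em scaled gauged maps} of class $d \in H_2^G(X,\Q)$ with $n$ markings,
$$ \rho: \ol{\M}^G_{n,1}(C,X,d) \to \bP^1 . $$
The fiber over $0$ is the stack $\ol{\M}^G_n(C,X,d)$ of Mundet semistable maps for large linearization. The fiber over $\infty$ is glued from stable maps to the quotient and the stacks $\ol{\M}^G_{n,1}(\bA,X,d)$ of affine gauged maps. Comparing the two fibers gives the adiabatic limit theorem for the quantum Kirwan map.

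Gonz\'alez--Solis--Woodward \cite[Theorem 1.1]{gsw} proved that these three stacks are proper when the energy $(d,c_1^G(\ti X))$ is bounded. They assume that $C$ is a fixed smooth curve, that $G$ is connected, that $X$ is smooth and projective (or convex), and that $G$ acts on $X^{\sst}$ with finite stabilizers. Our purpose is to remove these four hypotheses and to replace properness by projectivity.

Parts of the problem have been treated before. For the fiber over $0$ and smooth curves, Halpern-Leistner--Fernandez Herrero \cite{hlfh} construct proper good moduli spaces with arbitrary stabilizers and projective-over-affine targets. Ma'u--Woodward \cite{mw} construct the space of affine scaled curves, with no target, as a projective variety. Gonz\'alez \cite{gonz} proves properness results for affine gauged maps to some further non-compact toric targets. On nodal curves without scaling there are the quasimaps of Ciocan-Fontanine--Kim--Maulik \cite{cfkm}, which need finite stabilizers, and the compactification of Di Lorenzo--Inchiostro \cite{dli}, which enlarges the target and needs a stable point. Halpern-Leistner--Fernandez Herrero--Inchiostro--Stephens \cite{hfis} discuss the difficulty of finding a suitable open substack of maps from nodal curves to $X/G$, and propose adding structure to the curve.

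Our setting is the following. The group $G$ is reductive and possibly disconnected. The $G$-scheme $X$ is projective over an affine $G$-scheme of finite type. The base $B$ is a separated Deligne--Mumford stack of finite type with quasi-projective coarse space $\ul B$, and $C \to B$ is a family of prestable curves of genus $g$ with a relatively ample bundle $\mO_C(1)$. The main examples are $B = \on{pt}$ and $B = \ol{\M}_g$. For affine gauged maps $B$ is a point. Put
$$ X_0 = \on{Spec} H^0(X,\mO_X)^G, \qquad Y = \ul B \times X_0 .$$

Definition \ref{def:ss} gives a notion of semistable scaled gauged map in this generality, and we keep the notation above for the resulting stacks. There are two new features. First, the domain may contain chains of rational curves of energy zero, on which the bundle is prescribed by a simplex in a triangulation. Second, Mundet's inequality is extended to nodal domains. Call a morphism of stacks {\em coarsely projective} if it is proper, has Deligne--Mumford fibers, and admits a line bundle that is ample on the coarse space of each geometric fiber.

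\begin{theorem} \label{main}
Fix $n \ge 0$ and $e_0 > 0$. Let $\ol{\M}$ be the union of the stacks $\ol{\M}^G_{n,1}(C,X,d)$, or of the stacks $\ol{\M}^G_n(C,X,d)$, or of the stacks $\ol{\M}^G_{n,1}(\bA,X,d)$, over all $d$ with $(d,c_1^G(\ti X)) < e_0$.
\begin{enumerate}
\item There is a coarsely projective morphism from $\ol{\M}$ to a stack whose good moduli space exists and is projective over $Y$. In particular $\ol{\M}$ is of finite type and universally closed over $Y$.
\item There is an open substack of $\ol{\M}$, containing every stable object, with a good moduli space that is projective over $Y$.
\item If $G$ acts on $X^{\sst}$ with finite stabilizers, then every object is stable. In this case $\ol{\M}$ is a Deligne--Mumford stack, proper over $Y$, with coarse moduli space projective over $Y$. Under the hypotheses of \cite[Theorem 1.1]{gsw} it is the stack considered there.
\end{enumerate}
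\end{theorem}

For a smooth curve and finite scaling our condition is Mundet semistability for large linearization, whatever the stabilizers (Proposition \ref{compare}). If sphere bubbles are replaced by base points, the open substack in (b) contains all such objects (Theorem \ref{mainq}). Examples \ref{ex:open} and \ref{ex:links} show that the passage to an open substack in (b) and the use of bubbles of energy zero are both necessary. Outside case (c) the stacks depend on a faithful representation and a large integer, fixed in Section \ref{sec:mum}. We do not discuss virtual classes.

The proof builds a tower
$$ \ol{\M} \to \ol{\cQ} \to \cN \to \cS \times X_0 .$$
Here $\cS$ records the invariant sections of $\ti X$. We show that $\cS$ is projective by regarding the inverse of the scaling as a vector field and differentiating the sections until their base points disappear. Curves with vector fields were used for spaces closely related to those of scaled curves by Zahariuc \cite{zah}. The stack $\cN$ is a git stack of tensors. Its construction follows Schmitt \cite{schmitt:univ,schmitt:git}, and our numerical condition is modeled on that of Mu\~noz Casta\~neda--Schmitt \cite{mcs} for singular principal bundles. The stack $\ol{\cQ}$ of scaled quasimaps is obtained by inserting chains at nodes, an idea of Gieseker \cite{gies}, Nagaraj--Seshadri \cite{ns} and Kausz \cite{kausz}. Chains labeled by polyhedral data appear for reductive groups in Martens--Thaddeus \cite{mt} and Solis \cite{solis}. The first arrow is Givental's contraction, as in \cite{gsw}.

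\section{Scaled curves}

All schemes and stacks are over $\bC$. A {\em contraction} is a morphism $p$ of families of prestable curves with $Rp_*\mO = \mO$. Its fibers are points or trees of rational curves, and by duality $Rp_*$ takes the dualizing sheaf to the dualizing sheaf. Being a contraction is an open condition. It is also closed: after adding general markings it says that the target is the stabilization of the source, and the stack of stable curves is separated.

We treat two cases together.

{\em Case $C$.} The domain over a $B$-scheme $S$ is a contraction $p: \hat C \to C_S$. Put $\omega = \omega_{\hat C} \otimes p^*\omega_C^{-1}$. A {\em bubble} is a component contracted by $p$. A {\em tail} is a connected union of bubbles meeting the rest of the curve in one point. The {\em core} is the union of the components lying in no tail; it arises from $C$ by inserting chains at nodes. The canonical section $dp$ of $\omega$ vanishes exactly on the tails. Terms involving $z_0$ below are to be omitted in this case.

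{\em Case $\bA$.} The domain is a prestable curve $\hat C$ of genus zero with a marking $z_0$. Here $C$ is a point, $\omega_C = \mO$ and $\omega = \omega_{\hat C}$. Every component is a bubble, the core is empty, and tails are required not to contain $z_0$.

Each component outside the core has an {\em inner point}. This is $z_0$ if the component contains $z_0$, and otherwise the node leading towards the core or $z_0$.

\begin{definition}
A {\em scaling} is a section $\delta$ of $\bP(\omega \oplus \mO)$ with the following properties on geometric fibers. On the core, $\delta = \rho\, dp$ for a constant $\rho \in \bP^1$. On any other component $\delta$ is zero, or infinite, or a one-form whose only pole is a double pole at the inner point. In Case $\bA$ we also require that $1/\delta$ vanish on the divisor $2z_0$.

Components of the last kind are {\em transition components}. Components outside the core with zero scaling are {\em spheres}.
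\end{definition}

For smooth $C$ and in Case $\bA$ these are the scaled curves of \cite[Section 2]{gsw}. Their monotonicity condition is automatic. Indeed, $\delta$ vanishes at a node where a tail is attached to a component that is not infinitely scaled, so such a tail consists of spheres.

\begin{lemma} \label{curves}
\begin{enumerate}
\item The spheres of a family of scaled curves can be contracted by a canonical morphism $c: \hat C \to C'$. Scalings on $\hat C$ with these spheres correspond to scalings on $C'$ that have no spheres and are finite at the images of the contracted tails.
\item Locally on the base, a family without spheres is of one of two kinds. Either there are no tails and $\delta = \rho\, dp$ with $\rho \in \mO_S$, or $\vartheta = 1/\delta$ is a section of $\omega^{-1}(-2z_0)$. Every section $\vartheta$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near a given fiber choose three sections through each component that is not a sphere, and stabilize. A section of $\omega$ that is finite along a tail vanishes on it. So a component of a nearby fiber is a sphere exactly when it specializes into the spheres of the given fiber, and these are the components contracted. Near them $\delta$ is a section of $\omega$, and $c_*\omega$ is the corresponding sheaf on $C'$.

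(b) If $\rho$ is finite on a fiber without spheres then that fiber has no tails, and $dp$ trivializes $\omega$ nearby. Otherwise $\delta$ has no zeros on the fiber. Conversely let $\vartheta$ be given. In Case $C$ the function
$$ \eps := \vartheta \cdot dp = 1/\rho \in \mO_S $$
vanishes on any fiber with a tail, and then $\vartheta$ vanishes on the core. In Case $\bA$ put $\eps = 0$. By induction outwards, the restriction of $\vartheta$ to each component outside the core is a vector field with a double zero at the inner point and zeros at the other nodes. It therefore vanishes, or else the component is a transition component with no other node.
\end{proof}

\section{Mumford stability} \label{sec:mum}

We first recall relative git. A line bundle as in the definition of a coarsely projective morphism is called a {\em polarization}. By the Keel--Mori theorem, such a morphism of finite type stacks is a relative coarse moduli space followed by a projective morphism. Compositions of coarsely projective morphisms of finite type stacks are coarsely projective.

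\begin{lemma} \label{relgit}
Let $f: \cY \to \cZ$ be coarsely projective with polarization $\cL$, and let $q: \cZ \to Z$ be a good moduli space. Let $\cY^{\cL}$ be the open substack on which, locally over $Z$, some section of a positive power of $\cL$ is non-zero. Then $\cY^{\cL}$ has good moduli space $\on{Proj} \bigoplus_j q_*f_*\cL^j$, which is projective over $Z$. It contains the preimage of any open subset of $Z$ over which $\cZ$ has finite inertia.
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 11.5]{alper}, \cite[Proposition 3.4]{er}, applied to the relative coarse space. Over an open subset as in the second, $\cL$ is a polarization for $qf$.
\end{proof}

Next we describe the target by tensors. Let $A = \bigoplus_{j \ge 0} H^0(X,\ti X^j)$ and let $W = \on{Spec} A$ be the affine cone. After replacing $\ti X$ by a power, $A$ is generated over $A_0$ by $A_1$, and $A^G$ is generated over $A_0^G$ by a tuple
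$$ s = (s_0,\ldots,s_N), \qquad s_i \in A_1^G .$$
Thus $X^{\sst} = \{ s \neq 0\}$. For a point $w \in W$ over $x \in X^{\sst}$, a one-parameter subgroup $\lambda$ has Hilbert--Mumford weight zero at $x$ exactly when $\lim_{t \to 0} \lambda(t) w$ exists.

Fix a faithful representation $G \subset SL(V)$ of dimension $r$. Filtrations are decreasing and indexed by $\Z$. The {\em degree} of a filtration of a vector space is $\sum_j j \dim V^j/V^{j+1}$. A filtration is {\em compatible} with multilinear forms $\tau_l \in (V^\vee)^{\otimes a_l}$ if
$$ j_1 + \ldots + j_{a_l} > 0 \ \implies \ \tau_l(V^{j_1},\ldots,V^{j_{a_l}}) = 0 .$$
Equivalently, $\tau$ has a limit under a one-parameter subgroup that splits the filtration. The {\em radical} of $\tau$ is the space of vectors whose insertion in any slot of any $\tau_l$ gives zero.

\begin{lemma} \label{tensors}
There are finitely many $f_l \in (A_{b_l} \otimes (V^\vee)^{\otimes a_l})^G$, with $a_l \ge 1$ and with $f_0$ the volume form of $V$, and a closed $GL(V) \times \bC^\times$-invariant subscheme
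$$ \ol W \subset X_0 \times \bC^{N+1} \times \bigoplus_l (V^\vee)^{\otimes a_l} $$
with the following properties.
\begin{enumerate}
\item The invariants and $\tau = f(w)$ identify $W/G$ with $(\ol W \cap \{\tau_0 \neq 0\})/GL(V)$.
\item At a point of $\ol W$ with $\tau_0 = 0$, over any field, $\tau$ has non-zero radical.
\item Let $w$ be a geometric point over $x \in X^{\sst}$. Filtrations compatible with $f(w)$ have degree at most zero. Those of degree zero are the weight filtrations of the one-parameter subgroups of $G$ with Hilbert--Mumford weight zero at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ol W$ be the affine quotient of $W \times \on{End}(V)$ by $g(w,\phi) = (gw,g\phi)$. Each graded piece of $\bC[\on{End} V]$ is a quotient of some $(V^\vee \otimes V)^{\otimes j}$. By reductivity, the ring of $\ol W$ is therefore generated over $A^G$ by the coefficients of finitely many forms $\phi^* f_l(w)$. This gives the embedding. The locus $\tau_0 \neq 0$ is $(W \times GL(V))/G$, which proves (a). A geometric point with $\tau_0 = 0$ lifts to a pair $(w,\phi)$ with $\phi$ singular, and $\ker \phi$ lies in the radical. The radical is defined by linear equations, so (b) follows.

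Compatibility with the volume form means that the degree is at most zero. If the degree is zero, the limit of $\tau$ still has $\tau_0 \neq 0$. So compatible filtrations of degree zero correspond to maps $\bA^1/\bC^\times \to W/G$ sending $1$ to $w$. Such maps are given by the one-parameter subgroups of $G$ under which $w$ has a limit \cite[Theorem 1.4.8]{hl}.
\end{proof}

The subscheme $\ol W$ is cut out by finitely many equivariant polynomial maps to tensor powers of $V^\vee$. We fix an integer $a \ge 2$ that bounds the exponents of these tensor powers, the integers $a_l$, and the orders of the finite stabilizers of points of $X$. Note that $a \ge a_0 = r$.

\section{Kontsevich stability}

We use projectivity of the space of stable maps in the following form.

\begin{theorem}[{\cite[Theorem 1 and Section 4.3]{fp}}] \label{fp}
The stack of stable maps $f$ to $\bP^M$ with given genus, degree and number of markings is coarsely projective. It has a polarization that is a product of determinants of cohomology, and restrictions to the markings, of fixed tensor products of $f^*\mO(1)$ and the logarithmic dualizing sheaf.
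\end{theorem}

We call this the {\em tautological polarization}. Its formula makes sense for any family of marked prestable curves with a line bundle. In particular it is $GL(M+1)$-equivariant. Hence Theorem \ref{fp} also applies to relative stable maps into a closed substack of a projective bundle over any stack of finite type.

\section{Gieseker bundles}

In this section we describe how bundles degenerate at nodes. Let $\bar C \to S$ be a prestable curve whose nodes are {\em oriented}, meaning that their two branches are ordered continuously in the family. Orientations exist \'etale locally on $S$.

\subsection{Bundles on chains}

An {\em expansion} $\pi: \cC \to \bar C$ is a balanced twisted curve whose coarse curve contracts to $\bar C$, the contracted locus consisting of chains over nodes. For now stacky points occur only at nodes. Over a node $xy = t$, let $q_0,\ldots,q_k$ be the nodes of the chain $R$ in the order given by the orientation. Let $o_i$ be the order of $q_i$ and $R_i$ the component joining $q_{i-1}$ to $q_i$. If $k = 0$ then $R = q_0$.

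By the deformation theory of twisted curves \cite{olsson}, the expansion is given \'etale locally by a factorization $t = \prod t_i^{o_i}$. Its charts are $\{x_iy_i = t_i\}/\boldsymbol{\mu}_{o_i}$, with
$$ x = x_i^{o_i}\prod_{h<i} t_h^{o_h}, \qquad y = y_i^{o_i}\prod_{h>i} t_h^{o_h}, \qquad y_{i-1}^{o_{i-1}} x_i^{o_i} = 1 .$$
For $\sigma = (\sigma_0,\ldots,\sigma_k)$ with $o_i\sigma_i \in \Z$, let $\mO(\sigma)$ be the line bundle with generators $e_i$ on the charts, glued by identifying the invariant sections
$$ y_{i-1}^{-o_{i-1}\sigma_{i-1}} e_{i-1} = x_i^{o_i\sigma_i} e_i .$$
It has degree $\sigma_i - \sigma_{i-1}$ on $R_i$. Adding the same integer to all $\sigma_i$ does not change it. Away from the chain it is glued from trivial bundles on $\{x \neq 0\}$ and $\{y \neq 0\}$ by the transition function
\begin{equation} \label{transition} \prod_i t_i^{o_i\sigma_i}. \end{equation}
For $\sigma_i \in \Q^r$ we write $\mO(\sigma)$ for the corresponding sum of $r$ line bundles, and read \eqref{transition} as a diagonal matrix.

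\begin{lemma} \label{push}
Suppose that all $\sigma_i \in \Q$ lie in one interval $[c,c+1]$ with $c \in \Z$. Then $R^1\pi_*\mO(\sigma) = 0$, and $\pi_*\mO(\sigma)$ is flat over $S$, has torsion-free fibers and commutes with base change. The same holds, near a given node of a fiber, for any vector bundle whose restriction to the chain is a sum of such line bundles.
\end{lemma}

\begin{proof}
By cohomology and base change \cite[Corollary 1.5]{knudsen}, applied on the coarse curve, we may work on a geometric fiber. We must show that $H^1(R,\mO(\sigma)) = 0$ and that a section over $R$ vanishing at $q_0$ and $q_k$ is zero. Take $c = 0$.

The space $H^1(R_i,\mO(\sigma))$ has a basis indexed by the integers $j$ with $\sigma_i < j < \sigma_{i-1}$, so it vanishes. The space $H^0(R_i,\mO(\sigma))$ has a monomial basis indexed by the integers $j$ with $\sigma_{i-1} \le j \le \sigma_i$. The $j$-th monomial is non-zero at an end $q_h$ exactly when $j = \sigma_h$. So there is one monomial of index $0$ for each $i$ with $\sigma_{i-1} = 0$, and it is non-zero at $q_{i-1}$. There is one of index $1$ for each $i$ with $\sigma_i = 1$, and it is non-zero at $q_i$. Also $H^0(q_h,\mO(\sigma)) = 0$ unless $\sigma_h \in \{0,1\}$. The difference map
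$$ \bigoplus_{i=1}^k H^0(R_i,\mO(\sigma)) \to \bigoplus_{h=0}^k H^0(q_h,\mO(\sigma)) $$
is thus triangular in each index. It is injective, and its projection to the interior nodes is surjective. These are the two claims.
\end{proof}

\subsection{Admissible bundles}

We use two triangulations of $\R^r$, each with an ordering of the vertices of every simplex.
\begin{itemize}
\item $\Sigma_0$ is cut out by the hyperplanes $\xi_j \in \Z$ and $\xi_j - \xi_h \in \Z$. Its simplices are the coordinatewise increasing sequences $\nu_0 < \ldots < \nu_l$ in $\Z^r$ with $\nu_l - \nu_0 \in \{0,1\}^r$.
\item $\Sigma$ is the barycentric subdivision of the decomposition cut out by the hyperplanes $\langle c,\xi\rangle \in \Z$, for $0 \neq c \in \Z^r$ with $\sum |c_j| \le a$. Barycenters are ordered by the dimension of their cells.
\end{itemize}
Both are invariant under $\Gamma = \Z^r \rtimes S_r$, and $\Sigma$ refines $\Sigma_0$.

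\begin{definition}
A bundle $E$ of rank $r$ on an expansion is {\em admissible} if, over each node of each geometric fiber of $\bar C$, we have $E|_R \cong \mO(\sigma)|_R$ for an ordered simplex $\sigma$ of $\Sigma$, with $o_i$ equal to the order of $\sigma_i$ in $(\Q/\Z)^r$. Using $\Sigma_0$ instead defines a {\em Gieseker bundle}. Let $\fB$ resp.\ $\fB_0$ be the stack of triples $(\bar C,\cC,E)$ of these kinds.
\end{definition}

Lemma \ref{push} applies to $E$ and $\on{End} E$ in both cases. For admissible $E$ it also applies to
\begin{equation} \label{goodtensors} \det E \quad \text{and} \quad (E^\vee)^{\otimes j}, \quad j \le a, \end{equation}
because no simplex of $\Sigma$ crosses one of the chosen hyperplanes.

In a family, an isomorphism $\mO(\sigma)|_R \to E|_R$ extends along the two outer branches of the fiber. By Lemma \ref{push} it then extends over an \'etale neighborhood of the node in $\bar C$. Where $t_i \neq 0$ the vertex $\sigma_i$ is simply omitted. So both conditions are open. Since curves and bundles on them are unobstructed, $\fB$ and $\fB_0$ are smooth and the $t_i$ are part of a coordinate system. In particular the locus where $\bar C$ is smooth is dense.

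Call a family $\bar C \to U$ {\em generic} if $U$ is smooth and the fibers over a dense open subset are smooth. Let $\bar C^\circ$ be the complement of the nodes.

\begin{lemma} \label{faithful}
For a generic family, restriction to $\bar C^\circ$ is fully faithful on admissible pairs $(\cC,E)$. Its image consists of the bundles that \'etale locally at each node have transition matrix \eqref{transition}, for some simplex of $\Sigma$ and some factorization $t = \prod t_i^{o_i}$. The direct images to which Lemma \ref{push} applies are the direct images of their restrictions to $\bar C^\circ$. The same holds for Gieseker bundles and $\Sigma_0$.
\end{lemma}

\begin{proof}
A flat family of torsion-free sheaves has depth at least two at the nodes, since these do not lie over generic points of $U$. This gives the assertion on direct images.

Suppose that $(\cC,E)$ and $(\cC',E')$ are isomorphic over $\bar C^\circ$. An extension of the isomorphism is unique, as $\cC$ is normal and separated. So we may work \'etale locally at a node over a point $b \in U$. Let $v$ be a discrete valuation of the function field centered at $b$. Over its valuation ring the node has local class group $\Z/v(t)$. The reflexive extension of $E|_{\bar C^\circ}$ is a sum of rank one modules, whose classes are the coordinates of $\sum o_i v(t_i)\sigma_i$. By Krull--Schmidt, $E|_{\bar C^\circ}$ determines the $\Gamma$-orbit of the point
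$$ \sum_i \frac{o_i v(t_i)}{v(t)}\, \sigma_i .$$
This point is interior to $\sigma$, and the coefficients are its barycentric coordinates. Hence $\sigma$ and $\sigma'$ agree modulo $\Gamma$, and $v(t_i) = v(t_i')$ for all $i$ and $v$. By normality $t_i/t_i'$ is a unit, so $\cC \cong \cC'$ over $\bar C$. Now Lemma \ref{push} applies to $\on{Hom}(E,E')$ and $\on{Hom}(E',E)$, so the isomorphism and its inverse extend.

A bundle with the stated transition matrices extends locally as $\mO(\sigma)$. The local extensions glue by what we have just shown.
\end{proof}

Reversing the orientation of a node inverts \eqref{transition}, and $\Sigma$ is invariant under $\xi \mapsto -\xi$. So the image in Lemma \ref{faithful} does not depend on the orientation. Smooth charts of $\fB$ are generic families. Hence the stacks $\fB$ for two orientations are canonically isomorphic, compatibly with $E|_{\bar C^\circ}$ and with the direct images of $E$ and of the bundles \eqref{goodtensors}. Thus $\fB$ and these sheaves descend to the stack of unoriented curves. The chains themselves do depend on the orientation.

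In Case $\bA$ we enlarge $\fB$ by allowing $z_0$ to be a stacky point of order at most $a$, whose automorphism group acts faithfully on $E$.

\begin{proposition} \label{bundles}
Let $F$ be a flat family of torsion-free sheaves of rank $r$ on a prestable curve $\bar C \to \cZ$, where $\cZ$ is of finite type and $\bar C$ has a relatively ample bundle $\mO(1)$. Then the stack of admissible pairs $(\cC,E)$ with an isomorphism $\pi_*E \cong F$ is coarsely projective over $\cZ$.
\end{proposition}

\begin{proof}
{\em Step 1: Gieseker bundles.} This step is well known \cite{ns}. Let $\on{Gr}(F) \to \bar C$ parametrize locally free quotients of rank $r$. A Gieseker bundle with $\pi_*E = F$ is a quotient of $\pi^*F$, and defines a stable map to $\on{Gr}(F)$.

Conversely, consider the stable maps to $\on{Gr}(F)$ whose projection $\pi$ to $\bar C$ is a contraction and whose quotient bundle $E$ has $\chi(E) = \chi(F)$. These conditions are open and closed, and they fix the degree. We have $R^1\pi_*E = 0$, so on each fiber the injection $F \to \pi_*E$ is an isomorphism. A bubble with only one node would carry a section of $E$ vanishing at that node, giving torsion in $F$. So the bubbles form chains over nodes. On a chain $E$ is a sum of line bundles \cite[Proposition 3.1]{ns}, of non-negative degrees. Each summand has total degree at most one, since otherwise it has a section vanishing at both ends. By stability $E$ is non-trivial on every bubble. Thus $E$ is a Gieseker bundle, and Theorem \ref{fp} proves the assertion for $\fB_0$. The polarization is tautological for $\det E \otimes \pi^*\mO(m)$ with $m$ large.

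{\em Step 2: A morphism $\fB \to \fB_0$.} Assume first that $z_0$ is not stacky. A simplex $\sigma$ of $\Sigma$ lies in a simplex $\nu$ of $\Sigma_0$. As $\nu$ is unimodular,
$$ o_i(1,\sigma_i) = \sum_h c_{ih}(1,\nu_h), \qquad c_{ih} \in \Z_{\ge 0}.$$
Put
\begin{equation} \label{toric} t_h' = \prod_i t_i^{c_{ih}} . \end{equation}
Then $t = \prod t_h'$, and \eqref{transition} equals $\prod (t'_h)^{\nu_h}$. By Lemma \ref{faithful}, on each smooth chart of $\fB$ the bundle $E|_{\bar C^\circ}$ has a unique Gieseker extension, with the same direct image. This defines the morphism.

{\em Step 3: The morphism is toric.} Let $U \to \fB_0$ be a small smooth chart around a point. The parameters $t'_h$ give a smooth map from $U$ to a product of affine spaces, one for each node of $\bar C$. The fan of each factor is the cone over a simplex $\nu$. Subdividing these cones by $\Sigma$, with ray generators $o_i(1,\sigma_i)$, gives a smooth toric Deligne--Mumford stack. Let $\cT \to U$ be its pullback, which is proper.

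We claim that $\cT \cong U \times_{\fB_0} \fB$. Smooth charts of both stacks are generic families, so it suffices to compare lifts of morphisms $U' \to U$ for which the family over $U'$ is generic. A lift to $\cT$ is unique. It exists exactly when the $t_h'$ locally have the form \eqref{toric}, up to units, for simplices $\sigma \subset \nu$. By Lemma \ref{faithful}, a lift to $\fB$ is unique and exists under this condition. Conversely, if a lift to $\fB$ exists, then Step 2 and the uniqueness of the Gieseker extension give \eqref{toric}. This proves the claim.

{\em Step 4: A polarization.} Let $\phi$ be the piecewise linear interpolation of $\xi^2$ at the integers. The function $\sum_c \phi(\langle c,\xi\rangle)$, summed over the vectors $c$ defining $\Sigma$, is strictly convex for the hyperplane decomposition. Subtract the function that agrees with it on $\Z^r$ and is linear on the simplices of $\Sigma_0$. Then lower the values at the barycenters, in order of decreasing dimension and by rapidly decreasing rational amounts. We obtain a function $\psi$, invariant under $\Gamma$ and $-1$, that is strictly convex for $\Sigma$ on each simplex of $\Sigma_0$. The local expressions $\sum o_i\psi(\sigma_i)\{t_i = 0\}$ define a rational divisor on $\fB$. By Step 3 a multiple is a polarization over $\fB_0$.

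Finally, a bundle on a root stack at $z_0$ is the same as its direct image together with a flag in the fiber at $z_0$ \cite{borne}. So allowing a stacky point $z_0$ replaces $\fB$ by finitely many flag bundles over it.
\end{proof}

\section{Scaled gauged maps}

We now define the moduli stacks. Assume for the moment that the nodes of $C \to B$ are oriented. This orients the nodes of the core, and we orient all other nodes outwards.

\begin{definition}
A {\em prestable scaled gauged map} consists of a balanced twisted curve $\cC$ whose coarse curve is scaled, distinct smooth markings $z_1,\ldots,z_n$ with finite scaling, and a representable morphism $(P,u): \cC \to X/G$, such that
\begin{enumerate}
\item stacky points occur only at $z_0$ and at nodes lying on no sphere;
\item all points with infinite scaling, and the generic and singular points of the core, map to $X^{\sst}/G$;
\item $P$ is trivial on each sphere.
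\end{enumerate}
Its {\em energy} is the degree of $u^*\ti X$.

A {\em prestable scaled quasimap} is defined in the same way, with three changes. There are no spheres. The markings may coincide. The morphism is a triple $(P,L,w): \cC \to W/(G \times \bC^\times)$, where in (b) we regard $X^{\sst}/G$ as an open substack of this target. Its energy is $\deg L$.
\end{definition}

These objects form algebraic stacks, locally of finite type, by Lemma \ref{curves}, \cite{olsson} and \cite[Theorem 1.2]{hr}.

A gauged map determines a quasimap by Givental's construction; see \cite{pr}. Let $c$ contract the spheres. Then $P$ descends. On the universal curve over the smooth stack of curves with a line bundle, twisting by each contracted tail, with multiplicity the degree on that tail, gives a bundle trivial along the fibers of $c$. Pulling back gives a line bundle $L$ and a map $u^*\ti X \to c^*L$ that is an isomorphism away from the spheres. Composing $u$ with this map defines $w$.

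A bubble of a quasimap is {\em unstable} if it has energy zero, contains none of $z_1,\ldots,z_n$, and has fewer than three special points (nodes or $z_0$). An unstable bubble with two nodes is a {\em link}. Consider the line bundle
\begin{equation} \label{pol} \omega_{\hat C}(z_0) \otimes \Big( L\big(\textstyle\sum z_i\big) \otimes p^*\mO_C(1)\Big)^{3} \end{equation}
on the coarse curve. Every unstable bubble is a link exactly when \eqref{pol} is nef and is positive on the component of $z_0$, which is an open condition. In that case \eqref{pol} defines a contraction $\pi: \cC \to \bar C$ of the links, and $\pi$ is an expansion. The scaling descends to $\bar C$. So do $L$ and $s = s(w)$, because $s$ has no zeros on links or at stacky points.

Let $\cS$ be the stack of the tuples $(\bar C,\delta,\ul z,L,s)$ of the resulting kind. Thus $(\bar C,\delta)$ is a scaled curve without spheres, $\deg L < e_0$, and $s \in H^0(L)^{N+1}$ has finitely many zeros. These zeros and the markings are smooth points with finite scaling, and no bubble is unstable. We write $\mO(1)$ for the ample bundle \eqref{pol} on $\bar C$.

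\begin{definition} \label{def:ss}
A prestable scaled quasimap is {\em admissible} if every unstable bubble is a link and $E = P(V)$ is an admissible bundle. In this case put $F = \pi_*E$.

A {\em test filtration} is a filtration $F^\bullet_\eta$ at each generic point $\eta$ of $\bar C$ which, over $\bar\eta$, is the weight filtration of a one-parameter subgroup of $G$ with Hilbert--Mumford weight zero at the image of $\bar\eta$. Let $F^j \subset F$ consist of the sections with generic values in the $F^j_\eta$, and put
$$ \mu(F^\bullet) = \sum_j j\, \chi(F^j/F^{j+1}). $$
The quasimap is {\em semistable} resp.\ {\em stable} if it is admissible and $\mu(F^\bullet) \le 0$ resp.\ $< 0$ for every non-trivial test filtration.

A scaled gauged map is {\em (semi)stable} if its quasimap is (semi)stable and each sphere of energy zero has at least three nodes or markings.
\end{definition}

Let $\ol{\M}^G_{n,1}(C,X,d)$ and $\ol{\M}^G_{n,1}(\bA,X,d)$ be the stacks of semistable scaled gauged maps of class $d$ in the two cases, and let $\ol{\M}^G_n(C,X,d) = \rho^{-1}(0)$. The assertions of Theorem \ref{main} pass to this closed substack. So from now on $\ol{\M}$ resp.\ $\ol{\cQ}$ denotes the stack of all semistable scaled gauged maps resp.\ quasimaps of energy less than $e_0$.

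By Lemma \ref{tensors}(a), an admissible quasimap amounts to an object of $\cS \times X_0$, an admissible pair $(\cC,E)$ over $\bar C$, and tensors
\begin{equation} \label{taus} \tau_l \in H^0\big(\bar C, \pi_*((E^\vee)^{\otimes a_l}) \otimes L^{b_l}\big) \end{equation}
that satisfy the equations of $\ol W$, with $\tau_0$ invertible.

\begin{proposition} \label{givental}
Over any finite type family of admissible quasimaps, the stack of scaled gauged maps with stable spheres that contract to it is coarsely projective.
\end{proposition}

\begin{proof}
Choose a $G$-module $V'$ with $W \subset \on{Spec} A_0 \times V'$ and $X \subset \on{Spec} A_0 \times \bP(V')$, and write $w = (w_0,w_1)$. Let $Z \subset P(\bP(V'))$ consist of the lines $\ell$ with $(w_0,\ell) \in P(X)$ and $\ell \wedge w_1 = 0$. The projection $Z \to \cC$ is an isomorphism where $s \neq 0$, in particular near all nodes, links and stacky points. It is therefore pulled back from a projective morphism $\bar Z \to \bar C$.

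By Lemma \ref{curves}(a), the gauged maps in question are the $n$-marked stable maps to $\bar Z$ with four properties: the projection to $\bar C$ is a contraction, the energy is $\deg L$, the markings lie over the given ones, and Givental's construction returns $(L,w)$. For such a map the new components lie over zeros of $s$ or over markings, hence over smooth points with finite scaling. The first three conditions are closed. The last says that the canonical isomorphism between the two line bundles over $\{s \neq 0\}$ extends, together with its inverse. This is the vanishing of two polar parts, so it is closed too. Now apply Theorem \ref{fp}.
\end{proof}

Finally we remove the orientation. By Lemma \ref{push}, a section of one of the bundles \eqref{goodtensors} that vanishes over $\bar C^\circ$ is zero. So the equations of $\ol W$ may be checked over $\bar C^\circ$, and so may the equation saying that a section of $\pi_*\det E$ inverts $\tau_0$. The description \eqref{taus}, the weight $\mu$ and the scheme $\bar Z$ thus involve only data independent of the orientation. The stacks $\ol{\cQ}$ and $\ol{\M}$ for different local orientations are canonically isomorphic, and for general $C \to B$ we define them by \'etale descent. The morphisms and polarizations used in this paper are compatible with these isomorphisms.

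\section{Projectivity for projective spaces}

In this section we treat the stack $\cS$, which is the case of $\bC^\times$ acting on $\bC^{N+1}$.

\begin{proposition} \label{base}
The stack $\cS$ is coarsely projective over $B \times \bP^1$ in Case $C$, and over a point in Case $\bA$.
\end{proposition}

\begin{proof}
The degree of the ample bundle \eqref{pol} is bounded, so $\cS$ is of finite type with affine stabilizers. We treat markings and sections alike by putting
$$ (L_0,\bs_0) = (L,s), \qquad (L_i,\bs_i) = (\mO(z_i),1), \quad i = 1,\ldots,n .$$
The {\em base point condition} is that each $\bs_i$ has finitely many zeros on each fiber, all at smooth points with finite scaling. By Lemma \ref{curves}(b), the locus $\rho \neq \infty$ is the product of $\bA^1$ with the fiber $\rho = 1$. So it suffices to prove properness over the locus where $\vartheta = 1/\delta$ is regular.

{\em Step 1: Differentiating along $\vartheta$.} Since $R^1p_*\omega_{\bar C}(z_0) = 0$, there is a logarithmic connection
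$$ D: L_i \to L_i \otimes \omega_{\bar C}(z_0) $$
over the preimage of any affine open subset of $C_S$. It is unique up to a section of $\omega_C$ in Case $C$, and unique in Case $\bA$. The operator
$$ \nabla = \vartheta D: L_i \to L_i \otimes p^*\omega_C $$
is thus well defined up to $\eps\,\omega_C$. After trivializing $\omega_C$ locally, $\vartheta$ is a vector field and $\nabla$ is a lift of it to $L_i$. We need three facts.
\begin{enumerate}
\item[(i)] For any lift $\nabla$ of $\vartheta$, the base point condition holds if and only if the components of the $\nabla^j\bs_i$, $j \ge 0$, generate $L_i$.
\item[(ii)] If $\eps = 0$, then $\nabla = \vartheta D$ is global and $\mO_C$-linear, and on each fiber $\nabla^j\bs_i = 0$ for $j > \deg L_i$.
\item[(iii)] If $f$ is a stable map over a field through which $p$ factors, then a section of $\omega^{-1}(-2z_0)$ annihilated by $df$ is zero.
\end{enumerate}
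For (i), the components, the nodes and the zeros of $\vartheta$ on a fiber are invariant under $\vartheta$. If $\bs_i$ vanishes on one of them, so do all its derivatives. At any other point $\nabla$ lowers a positive finite order of vanishing by one. For (ii), $\nabla$ vanishes on the components with infinite scaling. On a transition component it is $\partial_z$, acting on polynomials of degree at most $\deg L_i$. For (iii), the section vanishes on the components where $f$ is non-constant, and the others are bubbles with at least three special points.

{\em Step 2: An auxiliary target.} Let $O$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$, mapping to $B$. Consider an object over $K$ with $\eps \in O$. We allow finite extensions of $K$.

If $\eps = 0$, use the canonical operator $\nabla$. If $\eps \neq 0$, then $\bar C_K$ has no tails. Mark the zeros of a general linear combination of the components of each $\bs_i$, take the stable limit of $p$, and contract the tails of the special fiber. This gives an auxiliary model without tails, over which $\vartheta = \eps/dp$ is regular and the $L_i$ extend. After rescaling the extensions by a power of $\varpi$, the $\bs_i$ extend too. Use the local operators $\nabla$ of this model.

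Let $I_i$ be the $\mO_{C_O}$-submodule of the direct image of $L_i|_{\bar C_K}$ generated by the components of all $\nabla^j\bs_i$. It is independent of the local choices and is preserved by $\nabla$. It is coherent: by (ii) if $\eps = 0$, and otherwise because it lies in the direct image from the auxiliary model. Let $Z$ be the fiber product over $C_O$ of the schemes $\on{Proj}\on{Sym} I_i$, with tautological bundles $\mO_i(1)$. Locally over $C_O$, the operators $\nabla$ define a vector field $\zeta$ on $Z$ with lifts to the $\mO_i(1)$. By (i) the given object defines a morphism
$$ f: \bar C_K \to Z, \qquad f^*\mO_i(1) = L_i, \qquad df(\vartheta) = \zeta .$$
It is constant on a bubble exactly when all the $L_i$ have degree zero there. So it is a stable map, marked by $z_0$.

{\em Step 3: Existence of limits.} Extend $f$ to a stable map over $O$. This extends the contraction $p$, the bundles $L_i$ and the sections $\bs_i$. Let $k \ge 0$ be minimal such that $\varpi^k\vartheta$ is regular. If $k > 0$, its restriction to the special fiber is non-zero and annihilated by $df$, contrary to (iii). So $\vartheta$ extends, and $df(\vartheta) = \zeta$ holds over $O$ by flatness. The lifts of $\zeta$ then pull back to lifts $\nabla$ of $\vartheta$. The $\nabla^j\bs_i$ generate $L_i$, because $I_i$ generates $\mO_i(1)$. By (i) and Lemma \ref{curves}(b) we have an object of $\cS$ over $O$.

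{\em Step 4: Uniqueness of limits.} Take any extension over $O$, with local operators $\nabla' = \vartheta D'$. If $\eps = 0$ then $\nabla' = \nabla$. Otherwise $D' - D$ is a section of $\omega_C$ over the generic fiber of an open subset of $C_O$. At a generic point of the special fiber both models agree with $C_O$, and the two extensions of $L_i$ differ by a power of $\varpi$. So $D' - D$ is regular there, and hence everywhere. In either case $I_i$ is generated by the $(\nabla')^j\bs_i$. By (i) the extension defines a stable map to $Z$, so it is the extension of Step 3. Thus $\cS$ is proper over its base, and so it is Deligne--Mumford.

{\em Step 5: Ampleness.} Fix a point of $B$ and consider the fiber $\eps = 0$. Let $e$ bound the degrees of the $L_i$. By (i) and (ii), the tuples $(\bs_i,\nabla\bs_i,\ldots,\nabla^e\bs_i)$ define a stable map $f$ to the fiber product over $C$ of the fixed projective bundles
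$$ \bP\Big(\bigoplus_{j=0}^e \omega_C^j \otimes \bC^{N_i+1}\Big), \qquad N_0 = N, \quad N_1 = \ldots = N_n = 0 .$$
The map $f$ determines $\bar C$, $L_i$ and $\bs_i$. By (iii) it also determines $\vartheta$, since $df(\vartheta)$ is the fixed vector field given by the shift in $j$. So the morphism from this fiber of $\cS$ to the stack of stable maps is injective on geometric points, and therefore finite on coarse spaces.

It follows that the tautological polarization for $\bigotimes_i L_i \otimes p^*\mO_C(k)$ is ample on this fiber, where $k$ is large. The same formula works for all points of $B$, and it defines a line bundle on all of $\cS$. Ampleness is open in proper families, so this bundle is ample on the fibers with $\rho$ near $\infty$. The formula does not involve $\delta$, so all fibers with finite $\rho$ are isomorphic together with their line bundles. Hence it is ample on every fiber.
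\end{proof}

\section{Boundedness}

In this section we bound the semistable objects and compare their semistability with that of a finite-dimensional git problem.

For an admissible quasimap $\det E$ is trivial. By Riemann--Roch \cite[Theorem 7.2.1]{agv}, $\chi(F)$ differs from $r(1-g)$ by the age at $z_0$, where $g = 0$ in Case $\bA$. So it takes finitely many values. We fix its value $\chi_0$ and the energy.

A {\em decorated sheaf} over a geometric point of $\cS \times X_0$ is a torsion-free sheaf $F$ on $\bar C$ of rank $r$ with $\chi(F) = \chi_0$, together with maps $\tau_l: F^{\otimes a_l} \to L^{b_l}$ that satisfy the equations of $\ol W$ at the generic points. It is {\em semistable} resp.\ {\em stable} if $\tau_0$ is non-zero at every generic point, and $\mu \le 0$ resp.\ $\mu < 0$ for every non-trivial compatible filtration that has degree zero at every generic point. By Lemma \ref{tensors}(c), an admissible quasimap is (semi)stable exactly when its decorated sheaf is.

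Constants implied by $O(\cdot)$ are independent of the point of $\cS \times X_0$, of the sheaf, and of the integer $m$ below. Let $C_i$ be the normalized components of $\bar C$, and $h_i \ge 1$ the degree of $\mO(1)$ on $C_i$.

\begin{lemma} \label{frame}
A torsion-free sheaf of rank at most $r$ contains a subsheaf $\bigoplus_\alpha M_\alpha$ of colength $O(1)$, where each $M_\alpha$ is the direct image of a line bundle on some $C_i$.
\end{lemma}

\begin{proof}
Multiplying by the conductor reduces us to a vector bundle on $C_i$. A Harder--Narasimhan subbundle with least slope $\kappa$ is globally generated after twisting by a line bundle of degree $2g - \lfloor\kappa\rfloor$. So it contains line subsheaves of degree $\lfloor\kappa\rfloor - 2g$ that give a generic basis of its quotient of slope $\kappa$. Together these have colength at most $r(2g+1)$.
\end{proof}

Call $(M_\alpha)$ a {\em frame}. Let $d_\alpha$ be the degree of $M_\alpha$, let $h_\alpha$ be the corresponding $h_i$, and write $|\cdot|$ for the maximum norm. For a decorated sheaf there is a uniform constant $c \ge 0$ with
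\begin{equation} \label{degs} \sum_\alpha d_\alpha = O(1), \qquad \tau_l(M_{\alpha_1},\ldots,M_{\alpha_{a_l}}) \neq 0 \implies \sum_k d_{\alpha_k} \le c . \end{equation}
Here the $M_{\alpha_k}$ necessarily lie on one component, and the bound comes from the degree of $L^{b_l}$. An integer vector $\gamma = (\gamma_\alpha)$ defines a filtration in which $M_\alpha$ has weight $\gamma_\alpha$. Since the colength is bounded,
\begin{equation} \label{mugamma} \mu(\gamma) = \sum_\alpha \gamma_\alpha d_\alpha + O(|\gamma|) . \end{equation}
If $d_\alpha + mh_\alpha > 2g$ for all $\alpha$, then $H^1(F(m)) = 0$ and $F(m)$ is globally generated. Indeed, $H^1(\mathfrak m_xF(m))$ then vanishes for every point $x$.

\begin{proposition} \label{bounded}
The sheaves underlying semistable decorated sheaves form a bounded family.
\end{proposition}

\begin{proof}
Applying \eqref{degs} to $\tau_0$ shows that the sum of the $d_\alpha$ on each component is bounded above, and hence is $O(1)$. Consider the cone of real vectors $\gamma$ that sum to zero on each component and satisfy $\sum_k\gamma_{\alpha_k} \le 0$ whenever $\tau_l(M_{\alpha_1},\ldots,M_{\alpha_{a_l}}) \neq 0$. Only finitely many cones occur, and they are rational. The vector $d = (d_\alpha)$ satisfies the defining conditions up to $O(1)$. The distance to a fixed polyhedral cone is at most a constant times the largest violation of its inequalities \cite{hoffman}. So the cone contains an integer vector $\gamma = d + O(1)$. By \eqref{mugamma} and semistability,
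$$ 0 \ge \mu(\gamma) = \sum_\alpha d_\alpha^2 + O(|d| + 1). $$
Thus $|d| = O(1)$. So $F(m)$ is globally generated with vanishing $H^1$ for a uniform $m$.
\end{proof}

Let $H$ be a vector space of dimension $\chi(F(m)) = \chi_0 + rm\sum h_i$. A linear map $H \to H^0(F(m))$ gives a tensor
\begin{equation} \label{tauH} \tau_H \in \bigoplus_l \on{Hom}\big(H^{\otimes a_l}, H^0(\bar C,L^{b_l}(a_lm))\big). \end{equation}
We use the action of $GL(H)$ linearized by the determinant. By King's criterion \cite{king}, $\tau_H$ is semistable resp.\ stable if and only if every non-trivial compatible filtration of $H$ has degree $\le 0$ resp.\ $<0$. A filtration with weights in $[-\beta,\beta]$ has degree
\begin{equation} \label{abel} \sum_{-\beta < j \le \beta} \dim H^j - \beta \dim H , \end{equation}
and the same formula with Euler characteristics computes $\mu$.

\begin{proposition} \label{forward}
For large $m$, if $(F,\tau)$ is (semi)stable and $H = H^0(F(m))$, then $\tau_H$ is (semi)stable.
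\end{proposition}

\begin{proof}
{\em Step 1: Reduction to bounded weights.} A compatible filtration of $H$ generates compatible filtrations of the generic fibers of $F$, with $H^j \subset H^0(F^j(m))$. Replacing $H^j$ by $H^0(F^j(m))$ preserves compatibility, and raises the degree unless nothing changes. So we consider only filtrations of this form.

Choose bases of the generic fibers adapted to the filtration, with weights $\gamma_\alpha$. Consider the cone of all weights for these bases that are compatible with $\tau$ and weakly respect a fixed ordering of the $\gamma_\alpha$. On this cone the degree of $H^0(F^\bullet(m))$ is linear. Only finitely many cones occur, so it suffices to test their integer generators. We may thus assume $0 < |\gamma| \le \beta$ for a uniform $\beta$.

{\em Step 2: Sections of subsheaves.} For $F' \subset F$ put
$$ \Delta(F') = h^0(F'(m)) - m\sum_i h_i \on{rank}_{C_i} F' .$$
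By Proposition \ref{bounded}, $\chi(F')$ and the degrees in a frame of $F'$ are uniformly bounded above. Let $c_1$ be a large constant and $m > c_1 + 2g$. If all degrees in the frame are at least $-c_1$, then $\Delta(F') = \chi(F')$. Otherwise the bound $h^0(M) \le \max(0,\deg M + 1)$ for line bundles gives $\Delta(F') \le -c_1 + O(1)$.

{\em Step 3: The degree.} Let $\deg_i$ be the degree of the filtration at the generic point of $C_i$. It is at most zero because $\tau_0 \neq 0$. By \eqref{abel} the filtration of $H$ has degree
$$ m\sum_i h_i\deg_i + \sum_{-\beta<j\le\beta}\Delta(F^j) - \beta\chi_0 .$$
For $c_1$ large, and then $m$ large, this is negative unless all $\deg_i = 0$ and all $\Delta(F^j) = \chi(F^j)$. In the remaining case it equals $\mu(F^\bullet)$, and the hypothesis applies.
\end{proof}

\begin{proposition} \label{backward}
For large $m$ the following holds. Let $(F,\tau)$ be a decorated sheaf and let $H \to H^0(F(m))$ generate $F(m)$ at the generic points. If $\tau_H$ is semistable, then $(F,\tau)$ is semistable and $H \cong H^0(F(m))$.
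\end{proposition}

\begin{proof}
The radical of $\tau_H$ is zero, since giving it weight one and the quotient weight zero is compatible. In particular $H \to H^0(F(m))$ is injective.

{\em Step 1: The degrees are $O(\sqrt m)$.} Choose a frame. Projection to the line spanned by $M_\alpha$ maps $F$ to a line bundle of degree $d_\alpha + O(1)$, and is non-zero on $H$. So $d_\alpha + mh_\alpha$ is bounded below, and
$$ h^0(M_\alpha(m)) = d_\alpha + mh_\alpha + O(1) .$$
Hence both $H$ and $\bigoplus H^0(M_\alpha(m))$ have codimension $O(1)$ in $H^0(F(m))$. By \eqref{degs} the weights $\gamma_\alpha = \lfloor (d_\alpha - c)/h_\alpha\rfloor$ are compatible with $\tau$. The induced filtration of $H$ has degree
$$ \sum_\alpha \gamma_\alpha(d_\alpha + mh_\alpha) + O(|\gamma|) = \sum_\alpha \frac{d_\alpha^2}{h_\alpha} + O(|d| + m), $$
where we used $\sum d_\alpha = O(1)$. This is at most zero, so $|d| = O(\sqrt m)$. For large $m$ it follows that $H^1(F(m)) = 0$, and so $H = H^0(F(m))$.

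{\em Step 2: The form $\tau_0$ is generically non-zero.} Let $F' \subset F$ consist of the sections that lie in the radical of $\tau$ at every generic point. Let $r_i$ be the rank of $F/F'$ on $C_i$. Filling all but one slot of some $\tau_l$ with members of the frame gives a map from $F$ to a line bundle of degree $O(\sqrt m)$ on some $C_i$. The common kernel of these maps is $F'$, and $r_i$ of them on each $C_i$ suffice to cut it out. Since $\tau_H$ has zero radical, $H^0(F'(m)) = 0$. Therefore
$$ \chi_0 + rm\sum_i h_i = \dim H \le m\sum_i r_ih_i + O(\sqrt m) .$$
For large $m$ all $r_i$ equal $r$. By Lemma \ref{tensors}(b), $\tau_0$ is non-zero at every generic point.

{\em Step 3: Semistability.} Let $F^\bullet$ be compatible and of degree zero at every generic point. By \eqref{abel} and the inequalities $h^0(F^j(m)) \ge \chi(F^j(m))$, the weight $\mu(F^\bullet)$ is at most the degree of $H^0(F^\bullet(m))$. This is at most zero.
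\end{proof}

On any finite type family of admissible quasimaps, both propositions apply once $m$ is large. So semistability is an open condition. By Propositions \ref{bundles}, \ref{base} and \ref{bounded} and the description \eqref{taus}, $\ol{\cQ}$ is an algebraic stack of finite type.

\section{Universal closure and separation}

Fix a large $m$. The spaces in \eqref{tauH} form a vector bundle $\mathbb T$ over $\cS \times X_0$. Put
$$ \cN = \mathbb T^{\sst}/GL(H). $$
Since all $a_l \ge 1$, invariant functions on $\mathbb T$ come from the base. Hence $\cN$ has a good moduli space that is projective over the coarse space of $\cS \times X_0$. By Proposition \ref{base} it is projective over $Y$. Proposition \ref{forward} gives a morphism $\ol{\cQ} \to \cN$. Here we take the disjoint union over the finitely many values of $\chi_0$ and the energy.

\begin{theorem} \label{proper}
The morphism $\ol{\cQ} \to \cN$ is coarsely projective.
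\end{theorem}

\begin{proof}
We check the valuative criterion, allowing extensions of the discrete valuation ring $O$. We are given an $O$-point of $\cS \times X_0$, a semistable quasimap over $K$, and a lattice $H \subset H^0(F_K(m))$ on which $\tau_H$ is integral with semistable reduction.

{\em Step 1: Extend the sheaf.} Let $F'(m)$ be the coherent sheaf on $\bar C_O$ generated by $H$ inside $F_K(m)$, and let $F$ be the double dual of $F'$. The surface $\bar C_O$ is Gorenstein. So $F$ extends $F_K$, is flat over $O$, and has torsion-free special fiber. It agrees with $F'$ at the generic points of that fiber. The $\tau_l$ are regular at these points, so they extend to $F$. By Proposition \ref{backward}, the special fiber is a semistable decorated sheaf and $H = H^0(F(m))$.

{\em Step 2: Extend the quasimap.} By Proposition \ref{bundles}, the pair $(\cC_K,E_K)$ has an admissible extension $(\cC,E)$ with $\pi_*E = F$. Now let $F''$ be any flat sheaf on $\bar C_O$ with torsion-free special fiber. A section of $F''_K$ that is regular at the generic points of the special fiber is regular everywhere. Otherwise its first regular multiple by a power of $\varpi$ would reduce to a non-zero torsion section.

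By Lemma \ref{push} this applies to the direct images of the bundles \eqref{goodtensors}. So the $\tau_l$ extend to tensors on $E$, and $\tau_0^{-1}$ extends to a section of $\det E$. Thus $\tau_0$ is invertible on all of $\cC$, including the links. The equations of $\ol W$ hold by flatness. By \eqref{taus} we obtain an admissible quasimap, which is semistable by Step 1.

{\em Step 3: Uniqueness.} For any semistable extension over the given point of $\cN$, the sheaf $F(m)$ is generated by $H$, and so is determined. Then $(\cC,E)$ is determined by Proposition \ref{bundles}, and the tensors are determined by flatness. The morphism is therefore proper.

{\em Step 4: Ampleness.} On a geometric fiber the tensor $\tau_H$ is fixed. At each generic point of $\bar C$, the kernel of $H \otimes \mO \to F(m)$ is the radical of the alternating form $\tau_{H,0}$. As $F$ is torsion-free, this quotient is constant on the reduced fiber. So the reduced fiber maps representably to the stack of admissible pairs with direct image $F$. The map is injective on geometric points, because $\tau_H$ determines $\tau$, and so it is finite. Hence the fiber is Deligne--Mumford, and the polarization of Proposition \ref{bundles} is ample on it.
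\end{proof}

\section{Projectivity}

We now assemble the preceding results, beginning with quasimaps.

\begin{theorem} \label{mainq}
The stack $\ol{\cQ}$ has an open substack with a good moduli space projective over $Y$. This substack contains every stable object. In Case $C$ it also contains every semistable object with smooth domain.
\end{theorem}

\begin{proof}
Apply Lemma \ref{relgit} to Theorem \ref{proper}. By Proposition \ref{forward}, stable objects map to the stable locus of $\cN$. This locus has finite inertia and is the preimage of an open subset of the good moduli space.

Over smooth curves $\bar C$, the divisor in Step 4 of Proposition \ref{bundles} is empty, and $\det E$ is trivialized by $\tau_0$. So in Case $C$ the polarization is pulled back from $\cS$ there. A power of it then descends to the good moduli space of $\cN$, and is locally generated by its sections.
\end{proof}

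\begin{proof}[Proof of Theorem \ref{main}]
The composition $\ol{\M} \to \ol{\cQ} \to \cN$ is coarsely projective by Proposition \ref{givental} and Theorem \ref{proper}. Good moduli space morphisms are universally closed, so (a) follows. Lemma \ref{relgit} and Proposition \ref{forward} give (b).

Suppose that the stabilizers on $X^{\sst}$ are finite. A one-parameter subgroup of weight zero at a semistable point fixes a semistable limit, so it is trivial. Thus there are no non-trivial test filtrations, and every admissible object is stable. So $\ol{\M}$ maps to the stable locus of $\cN$. It is therefore Deligne--Mumford with finite inertia, and the space in (b) is its coarse moduli space.

It remains to identify the objects. A link maps to $X^{\sst}/G$ with degree zero, so it factors through the classifying stack of a finite group. The summands of $E$ on it then have degree zero, which contradicts $\sigma_{i-1} \neq \sigma_i$. Hence admissible objects have no links. Conversely, by representability a stacky point has order $o \le a$, and every point of $\frac1o\Z^r$ is a vertex of $\Sigma$. So an object without unstable bubbles is admissible, for either orientation.

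A stable tail of spheres has positive energy or contains a marking. It follows that $\ol{\M}$ consists of the prestable scaled gauged maps in which each bubble of energy zero has at least three nodes or markings, or at least two if it is a transition component. Under the hypotheses of \cite{gsw}, Mundet semistability for large linearization is equivalent to generic semistability \cite[Lemma 6.3]{gsw}. So these are the stable objects of \cite[Definitions 7.1 and 7.2]{gsw}.
\end{proof}

The comparison with Mundet's condition persists when there are strictly semistable points.

\begin{proposition} \label{compare}
Let $X$ be projective, $G$ connected and $C$ a smooth curve. Use the trace form of $V$ as the invariant inner product. A gauged map with finite scaling and stable spheres is semistable if and only if it is Mundet semistable with respect to $\ti X^k$ for all large $k$.
\end{proposition}

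\begin{proof}
Here $\bar C = C$ and $F = E$. A parabolic reduction with a dominant coweight is the same as a filtration of $E$ that is geometrically the weight filtration of a one-parameter subgroup of $G$. Its Ramanathan weight is $\sum j\deg(E^j/E^{j+1})$, which equals $\mu$ because $G \subset SL(V)$. The Mundet weight is $\mu + k\mu_X$, where $\mu_X$ is the Hilbert--Mumford weight at the generic point.

Suppose these weights are at most zero for all large $k$. Then always $\mu_X \le 0$, so the generic point is semistable by Kempf's rationality theorem \cite{kempf}. Moreover $\mu \le 0$ whenever $\mu_X = 0$.

Conversely, suppose the map is semistable. Every parabolic reduction refines to a Borel reduction. For each Borel reduction, $\mu$ and $\mu_X$ are linear on the cones of a fixed subdivision of the dominant chamber, cut out by differences of weights of $V'$. So finitely many integral coweights suffice as tests. For these $\mu$ is bounded above. Either $\mu_X \le -1$, or $\mu_X = 0$ and $\mu \le 0$. The claim follows for large $k$.
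\end{proof}

In the two closing examples $G = \bC^\times$ acts on $X = \bP^2$ with weights $(1,0,-1)$, $C = \bP^1$ and $n = 0$.

\begin{example} \label{ex:open}
Take $\rho = 0$ and the trivial bundle. Map $C$ to $[0:1:0]$, and attach at $0 \in C$ a sphere that maps isomorphically onto a line through that point. These objects are semistable and form a closed substack $\bP^1/\bC^\times$, where the action is non-trivial. Its general point has two closed points in its closure. So $\ol{\M}$ itself need not have a good moduli space.
\end{example}

\begin{example} \label{ex:links}
For $k \ge 1$ consider the stable objects over $\bC((t))$ with trivial bundle and
$$ u = [(x - t^{k+1})^2 : x : (x - t^k)^2], \qquad \eps = t^{2k+2} .$$
They all have the same class. The induced map to the coarse quotient $\bP^1$ is
$$ \big((x - t^{k+1})(x - t^k)/x\big)^2 .$$
Its limit in $\cS$ has two components with infinite scaling, meeting at a node $xy = t^{2k+1}$. On the second component $u$ converges in $X^{\sst}$ only after the gauge transformation $t^{-1}$. So the transition function of the bundle generates the local class group $\Z/(2k+1)$. A limit without unstable bubbles must therefore have a node of order at least $2k+1$. Hence no finite type stack of maps without unstable bubbles contains limits of all these families.
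\end{example}

\section{Table of notation}

\begin{center}
\begin{tabular}{l|l|l}
Notation & Moduli stack & Section \\ \hline
$\fB_0$ & Gieseker bundles & 5 \\
$\fB$ & Admissible bundles on expansions & 5 \\
$\cS$ & Scaled quasimaps to $\bP^N$ & 6 \\
$\ol{\cQ}$ & Semistable scaled quasimaps & 6 \\
$\ol{\M}^G_{n,1}(C,X,d)$ & Semistable scaled gauged maps & 6 \\
$\ol{\M}^G_n(C,X,d)$ & The fiber $\rho = 0$ & 6 \\
$\ol{\M}^G_{n,1}(\bA,X,d)$ & Semistable affine gauged maps & 6 \\
$\cN$ & Semistable tensors & 9
\end{tabular}
\end{center}

\end{document}
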